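\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}

\begin{document}

\title[Approximate identities and approximate amenability]{Bounded approximate identities in approximately amenable Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Banach sequence algebra in which the finitely supported sequences are dense is approximately amenable if and only if it has a bounded approximate identity. The necessity is shown for every Banach algebra in which the elements with a central local unit are dense, in particular for all regular Tauberian Banach function algebras. We also prove that the direct sum of two commutative Banach algebras is approximately amenable if and only if both summands are and one of them has a bounded approximate identity.
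\end{abstract}

\maketitle

\section{Introduction}

Approximate amenability was introduced by Ghahramani and Loy \cite{GL} as a weakening of Johnson's amenability. A Banach algebra is approximately amenable if each of its continuous derivations into a dual bimodule is the pointwise norm limit of a net of inner derivations. An amenable algebra has a bounded approximate identity, whereas the weaker notion directly yields only one-sided approximate identities, with no bound. Whether a bounded one must exist was a basic question of the theory, cf.\ \cite{CGZ,CG,Z}, until Ghahramani and Read \cite{GR} constructed a counterexample. They showed also that approximate amenability is not preserved by direct sums. Their examples are non-commutative.

For commutative algebras both questions have, to our knowledge, remained open, the first one already for Banach sequence algebras. Dales, Loy and Zhang \cite{DLZ} proved that a Banach sequence algebra with a bounded approximate identity of finitely supported sequences is approximately amenable, and that $\ell_p$, $1\leqslant p<\infty$, is not. The necessity of a bounded approximate identity was then confirmed in a number of special cases. These include Feinstein algebras \cite{DL}, the Fourier algebra of the free group \cite{CGZ}, algebras given by an unconditional basis (Lawson, see \cite{CG}) and many Segal algebras \cite{CG,A}. The most general criterion, due to Choi and Ghahramani \cite[Section 2]{CG}, requires a suitably separated sequence which is unbounded in norm but bounded in the multiplier norm. Without such additional structure, a bounded approximate identity was known to follow from the stronger property of bounded approximate contractibility \cite[Section 3]{CGZ}.

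We settle the problem for sequence algebras with $c_{00}$ dense. By a \emph{Banach sequence algebra} on a set $\Gamma$ we mean a Banach algebra $A$ with $c_{00}(\Gamma)\subset A\subset\cc^\Gamma$ and with pointwise operations.

\begin{theorem}\label{main1}
Let $A$ be a Banach sequence algebra on $\Gamma$ in which $c_{00}(\Gamma)$ is dense. The following are equivalent.
\begin{enumerate}
\item $A$ is approximately amenable.
\item $A$ has a bounded approximate identity.
\item $A$ is boundedly approximately contractible.
\end{enumerate}
\end{theorem}

The new implication is $(1)\Rightarrow(2)$, and it holds in a much wider class. We say that $x\in A$ has a \emph{central local unit} if $ex=x$ for some $e$ in the centre of $A$.

\begin{theorem}\label{main2}
Let $A$ be a Banach algebra in which the elements with a central local unit are dense. If $A$ is approximately amenable, then it has a bounded approximate identity.
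\end{theorem}

The last result describes when a direct sum of commutative algebras is approximately amenable. It needs no assumption on local units.

\begin{theorem}\label{main3}
Let $A_1,A_2$ be commutative Banach algebras. The following are equivalent.
\begin{enumerate}
\item $A_1\oplus A_2$ is approximately amenable.
\item $A_1$ and $A_2$ are approximately amenable, and at least one of them has a bounded approximate identity.
\end{enumerate}
\end{theorem}

Here $(2)\Rightarrow(1)$ is known \cite{GLZ}. We do not decide whether every approximately amenable commutative Banach algebra has a bounded approximate identity. By Theorem \ref{main3}, this is the case for a given such algebra $A$ exactly when $A\oplus A$ is approximately amenable, so for commutative algebras the two questions above are equivalent.

The proofs keep the scheme of \cite{CG}, which has its roots in \cite{DLZ,CGZ}. An approximate diagonal is tested on elements built from the odd and the even terms of a series, and the resulting estimates are telescoped. In \cite{CG} the terms are recovered from the series by bounded multipliers, which need not exist in our setting. We use instead functionals that represent the character at infinity up to a small error, and we telescope the errors. The main task is to find such functionals with norms bounded independently of the earlier steps of the construction. For Theorem \ref{main2} this is done by an iteration modulo an ideal, and for Theorem \ref{main3} by an analytic form of the determinant trick from Nakayama's lemma.

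Section 2 fixes the notation. In Section 3 we introduce alternating systems and show that they exclude approximate amenability. Section 4 provides two lemmas on approximate identities. Theorems \ref{main2} and \ref{main3} are proved in Sections 5 and 6. Section 7 contains the proof of Theorem \ref{main1} and further applications.

\section{Approximate amenability - definitions and basic facts}

This section collects the notation and the known facts that we need.

All algebras are complex, and $B_X$ is the closed unit ball of a normed space $X$. For a Banach algebra $A$ we let $A^\#=A\oplus\cc 1$, with the norm $\|a+\lambda1\|=\|a\|+|\lambda|$. We let $\chi$ be the character of $A^\#$ with kernel $A$. The set $1+A$ is closed under multiplication, and $\|w\|=1+\|w-1\|$ for $w\in 1+A$. If $f\in(A^\#)^*$ and $f(1)=1$, then $\|f-\chi\|=\|f|_A\|$.

For $f\in(A^\#)^*$ and $a,y\in A^\#$ we write
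\[(f\cdot a)(y)=f(ay),\qquad (a\cdot f)(y)=f(ya).\]
Thus $(f\cdot a)\cdot b=f\cdot ab$ and $a\cdot(b\cdot f)=ab\cdot f$. For $a\in A$ we have $\chi\cdot a=a\cdot\chi=0$.

The projective tensor product $A^\#\ptp A^\#$ is a bimodule with $a(x\otimes y)=ax\otimes y$ and $(x\otimes y)a=x\otimes ya$. The product map $A^\#\ptp A^\#\to A^\#$ is denoted by $\pi$. The algebra $A$ is \emph{boundedly approximately contractible} if each continuous derivation from $A$ into a Banach bimodule is the pointwise limit of a net of inner derivations which is bounded in the operator norm. This clearly implies approximate amenability.

\begin{proposition}\label{facts}
Let $A$ be a Banach algebra.
\begin{enumerate}[(i)]
\item If $A$ is approximately amenable, then so are its quotients, and $A$ has a left and a right approximate identity.
\item $A$ is approximately amenable if and only if for every finite $S\subset A$ and $\eta>0$ there is $M\in A^\#\ptp A^\#$ with $\pi(M)=1$ and $\|aM-Ma\|\leqslant\eta$ for all $a\in S$.
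\item If for some $C$ the tensors in (ii) can always be chosen so that $\|aM-Ma\|\leqslant C\|a\|$ for all $a\in A$, then $A$ is boundedly approximately contractible.
\end{enumerate}
\end{proposition}

For (i) see \cite[Section 2]{GL}, and for (iii) see \cite[Section 2.1]{CGZ}. Item (ii) combines \cite[Proposition 2.6]{GL} with \cite[Theorem 2.1]{GLZ}. The exact equality $\pi(M)=1$ is obtained by adding $(1-\pi(M))\otimes1$ to a term of an approximate diagonal.

\section{Alternating systems}

We now describe the obstruction on which all the results rest. Throughout the paper
\[\ee_n=2^{-2^n},\qquad n\in\nn=\{1,2,\dots\}.\]
Then $\ee_{n+1}=\ee_n^2$, $\sum_n\ee_n<1$ and $\sum_{m\geqslant n}\ee_m\leqslant2\ee_n$.

\begin{definition}\label{alt}
An \emph{alternating system} in a Banach algebra $A$ consists of elements $c_{n,i}\in B_A$ and functionals $f_{n,i}\in(A^\#)^*$ with $\|f_{n,i}\|\leqslant4$, for $n\in\nn$ and $i=1,2$, satisfying the following.
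\begin{enumerate}[(i)]
\item $c_{m,i}c_{n,j}=0$ whenever $m$ is odd, $n$ is even and $i,j\in\{1,2\}$.
\item For odd $n$, all odd $m<n$ and $i=1,2$,
\[\|f_{n,1}\cdot c_{n,1}+f_{n,2}\cdot c_{n,2}-\chi\|\leqslant\ee_{n+2},\qquad \|f_{n,i}\cdot c_{m,i}\|\leqslant\ee_{n+2}.\]
\item For even $n$, all even $m<n$ and $i=1,2$,
\[\|c_{n,1}\cdot f_{n,1}+c_{n,2}\cdot f_{n,2}-\chi\|\leqslant\ee_{n+2},\qquad \|c_{m,i}\cdot f_{n,i}\|\leqslant\ee_{n+2}.\]
\end{enumerate}
\end{definition}

\begin{proposition}\label{criterion}
A Banach algebra with an alternating system is not approximately amenable.
\end{proposition}

\begin{proof}
For $i=1,2$ let
\[a_i=\sum_{m\text{ odd}}\ee_mc_{m,i},\qquad b_i=\sum_{n\text{ even}}\ee_nc_{n,i},\qquad g_{n,i}=\ee_n^{-1}f_{n,i}.\]
Then $a_ib_j=0$ for all $i,j$, and $\|g_{n,1}\|+\|g_{n,2}\|\leqslant8\ee_n^{-1}$. Define
\[h_n=\begin{cases} g_{n,1}\cdot a_1+g_{n,2}\cdot a_2-\chi,& n\text{ odd},\\ b_1\cdot g_{n,1}+b_2\cdot g_{n,2}-\chi,& n\text{ even}.\end{cases}\]
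We expand $a_i$ or $b_i$ and estimate separately the term of index $n$, the earlier terms and the later terms. This gives
\begin{equation}\label{hn}
\|h_n\|\leqslant\ee_{n+2}+\frac{2}{\ee_n}\Bigl(\ee_{n+2}\sum_{m<n}\ee_m+4\sum_{m\geqslant n+2}\ee_m\Bigr)\leqslant19\,\frac{\ee_{n+2}}{\ee_n}=19\,\ee_n^3.
\end{equation}
Since $a_ib_j=0$ and $\chi\cdot b_j=a_i\cdot\chi=0$, we also have the exact identities
\begin{equation}\label{exact}
h_m\cdot b_j=0\quad(m\text{ odd}),\qquad a_i\cdot h_n=0\quad(n\text{ even}).
\end{equation}

Suppose that the algebra is approximately amenable. Take $M$ as in Proposition \ref{facts}(ii) for $S=\{a_1,a_2,b_1,b_2\}$ and $\eta=1/400$. For $f,g\in(A^\#)^*$ put $\beta(f,g)=(f\otimes g)(M)$. Then $\beta(\chi,\chi)=\chi(\pi(M))=1$, and for $a\in S$,
\begin{equation}\label{move}
|\beta(f\cdot a,g)-\beta(f,a\cdot g)|=|(f\otimes g)(aM-Ma)|\leqslant\eta\|f\|\|g\|.
\end{equation}

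Let $m$ be odd and $n$ even. By \eqref{exact} and \eqref{move},
\begin{align*}
|\beta(\chi+h_m,h_n)|&=\Bigl|\sum_{i=1}^2\bigl(\beta(g_{m,i}\cdot a_i,h_n)-\beta(g_{m,i},a_i\cdot h_n)\bigr)\Bigr|\leqslant8\eta\,\ee_m^{-1}\|h_n\|,\\
|\beta(h_m,\chi+h_n)|&=\Bigl|\sum_{j=1}^2\bigl(\beta(h_m,b_j\cdot g_{n,j})-\beta(h_m\cdot b_j,g_{n,j})\bigr)\Bigr|\leqslant8\eta\,\ee_n^{-1}\|h_m\|.
\end{align*}
The term $\beta(h_m,h_n)$ cancels on subtraction, so
\[|\beta(\chi,h_n)-\beta(h_m,\chi)|\leqslant8\eta\bigl(\ee_m^{-1}\|h_n\|+\ee_n^{-1}\|h_m\|\bigr).\]
Put $t_n=\beta(h_n,\chi)$ for odd $n$ and $t_n=\beta(\chi,h_n)$ for even $n$. We apply the last inequality to consecutive indices and use \eqref{hn}. For every $n$ we get
\[|t_n-t_{n+1}|\leqslant152\,\eta\,(\ee_n^5+\ee_n)\leqslant304\,\eta\,\ee_n.\]
As $a_i\cdot\chi=0$, \eqref{move} also gives
\[|1+t_1|=\Bigl|\sum_{i=1}^2\beta(g_{1,i}\cdot a_i,\chi)\Bigr|\leqslant8\eta\,\ee_1^{-1}=32\eta.\]
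Finally $|t_n|\leqslant\|M\|\|h_n\|\to0$. Hence
\[1\leqslant|1+t_1|+\sum_{n=1}^\infty|t_n-t_{n+1}|\leqslant336\,\eta<1,\]
a contradiction.
\end{proof}

\section{Approximate identities and separation}

The two lemmas of this section turn the absence of a bounded approximate identity into functionals of the kind required in Definition \ref{alt}. The first is an iteration of the type used by Altman \cite{Alt} and Wichmann \cite{W}. It works with two elements at a time, which is the reason for the index $i=1,2$ above.

\begin{lemma}\label{pairs}
Let $A$ be a Banach algebra. Suppose there is $K$ such that for all $c_1,c_2\in B_A$ some $w\in1+A$ satisfies $\|w\|\leqslant K$ and $\|c_iw\|\leqslant1/2$ for $i=1,2$. Then $A$ has a bounded right approximate identity.
\end{lemma}

\begin{proof}
Fix $c\in B_A$. We construct $w_n\in1+A$ with $\|w_n-1\|\leqslant2K$ and $\|cw_n\|\leqslant2^{-n}$, starting from $w_0=1$. Given $w_n$, let $v$ be provided by the hypothesis for the pair $(w_n-1)/2K$, $2^ncw_n$. Put $w_{n+1}=w_nv$. Then $\|cw_{n+1}\|\leqslant2^{-n-1}$ and
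\[\|w_{n+1}-1\|\leqslant\|(w_n-1)v\|+\|v-1\|\leqslant2K.\]
Thus for each $c\in A$ and $\ee>0$ there is $u\in A$ with $\|u\|\leqslant2K$ and $\|c-cu\|\leqslant\ee$. In other words, $A$ has bounded right approximate units. By \cite{W}, it has a bounded right approximate identity.
\end{proof}

\begin{lemma}\label{separation}
Let $A$ be a Banach algebra, let $p\leqslant\|\cdot\|$ be a seminorm on $A^\#$, and let $c_1,c_2\in A$ and $\delta>0$. Suppose that
\[\max_{i=1,2}p(c_iw)\geqslant1/4\qquad\text{for all }w\in1+A\text{ with }\|w-1\|\leqslant1/\delta.\]
Then there are $f_1,f_2\in(A^\#)^*$ with $|f_i|\leqslant4p$ and $\|f_1\cdot c_1+f_2\cdot c_2-\chi\|\leqslant\delta$.
\end{lemma}

\begin{proof}
Give $A^\#\times A^\#$ the seminorm $\max\{p(y_1),p(y_2)\}$. The pairs $(c_1w,c_2w)$, with $w$ as in the statement, form a convex set disjoint from the open ball of radius $1/4$. By the Hahn--Banach theorem there are linear functionals $\varphi_1,\varphi_2$ with $|\varphi_i|\leqslant p$ such that $\psi=\varphi_1\cdot c_1+\varphi_2\cdot c_2$ satisfies
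\[\operatorname{Re}\psi(1+u)\geqslant1/4\qquad\text{for all }u\in\delta^{-1}B_A.\]
Therefore $|\psi(1)|\geqslant1/4+\delta^{-1}\|\psi|_A\|$. The functionals $f_i=\varphi_i/\psi(1)$ have the required properties.
\end{proof}

\section{Algebras with central local units}

In this section we prove Theorem \ref{main2}. Let $A_0$ be the set of elements of $A$ with a central local unit. Equivalently, $x\in A_0$ if $zx=0$ for some central $z\in1+A$. Taking products of such $z$, we see that each finite subset of $A_0$ is annihilated by a single central $z\in1+A$. In particular, $A_0$ is a two-sided ideal.

The next lemma is one step of the construction. Its point is that the bound for $\|f_i\|$ does not depend on $S$, $S'$ or $\delta$.

\begin{lemma}\label{step}
Suppose that $A_0$ is dense in $A$ and that $A$ has no bounded right approximate identity. Let $S,S'\subset A_0$ be finite sets with $SA^\#S'\subset\{0\}$, and let $\delta>0$. Then there are $c_1,c_2\in A_0\cap B_A$ and $f_1,f_2\in(A^\#)^*$ with $\|f_i\|\leqslant4$ such that
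\begin{enumerate}[(i)]
\item $c_iA^\#S'\subset\{0\}$ for $i=1,2$,
\item $f_i\cdot x=0$ for $x\in S$ and $i=1,2$,
\item $\|f_1\cdot c_1+f_2\cdot c_2-\chi\|\leqslant\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[N=\{c\in A_0:cA^\#S'\subset\{0\}\},\qquad I=\sum_{x\in S}xA^\#,\]
with $I=\{0\}$ if $S$ is empty. These are right ideals and $I\subset N$. Let $p(y)=\operatorname{dist}(y,I)$ for $y\in A^\#$. A functional dominated by $4p$ has norm at most $4$ and vanishes on $I$, so it satisfies (ii). It is therefore enough to find $c_1,c_2\in N\cap B_A$ satisfying the hypothesis of Lemma \ref{separation}.

Suppose there is no such pair, and let $K=1+1/\delta$. Then for all $c_1,c_2\in N\cap B_A$ there is $w\in1+A$ with $\|w\|\leqslant K$ and
\[c_iw\in I+\tfrac14(N\cap B_A),\qquad i=1,2.\]
The remainders lie in $N$ because $c_iw\in N$ and $I\subset N$. We may thus apply the same statement to the remainders multiplied by $4$, and continue. As $I$ is a right ideal, after $k$ steps we obtain $w\in1+A$ with
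\begin{equation}\label{iterate}
\|w\|\leqslant K^k,\qquad c_iw\in I+4^{-k}B_A,\qquad i=1,2.
\end{equation}

Fix a central $z\in1+A$ which annihilates $S\cup S'$. Then $zA_0\subset N$ and $zI=\{0\}$. Fix $k$ with $4^{-k}\|z\|^2\leqslant1/4$, and put $K'=\|z\|^2K^k$.

Let $x_1,x_2\in B_A$ be arbitrary. Choose $x_i'\in A_0\cap B_A$ with $\|x_i-x_i'\|\leqslant1/(4K')$, and take $w$ as in \eqref{iterate} for $c_i=zx_i'/\|z\|$. Multiplication by $z$ removes the part lying in $I$, so
\[\|x_i'z^2w\|\leqslant4^{-k}\|z\|^2\leqslant1/4.\]
Since $z^2w\in1+A$ and $\|z^2w\|\leqslant K'$, it follows that $\|x_iz^2w\|\leqslant1/2$ for $i=1,2$. The constant $K'$ does not depend on $x_1,x_2$. By Lemma \ref{pairs}, $A$ has a bounded right approximate identity, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Assume that $A$ has no bounded approximate identity. We first note that it has no one-sided one either. Indeed, let $(u_\alpha)$ be a bounded right approximate identity, and let $x=ex$ with $e$ central. Then
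\[u_\alpha x=u_\alpha ex=(eu_\alpha)x\to ex=x.\]
By boundedness and the density of $A_0$, the net $(u_\alpha)$ is also a left approximate identity. The other side is symmetric. Consequently Lemma \ref{step} applies both to $A$ and to the opposite algebra $A^{\mathrm{op}}$.

We choose $c_{n,i}\in A_0\cap B_A$ and $f_{n,i}$ recursively, keeping the condition
\begin{equation}\label{orth}
c_{m,i}A^\#c_{l,j}=\{0\}\qquad(m\text{ odd},\ l\text{ even},\ i,j\in\{1,2\})
\end{equation}
for all indices treated so far. At step $n$ let $S$ consist of the earlier elements $c_{m,i}$ with $m$ of the same parity as $n$, and let $S'$ consist of the other earlier elements. Apply Lemma \ref{step} with $\delta=\ee_{n+2}$, in $A$ if $n$ is odd and in $A^{\mathrm{op}}$ if $n$ is even. In both cases the hypothesis on $S,S'$ is \eqref{orth}, and conclusion (i) extends \eqref{orth} to the new pair.

Passing to $A^{\mathrm{op}}$ interchanges $f\cdot c$ and $c\cdot f$. Hence conclusions (ii) and (iii) of the lemma give Definition \ref{alt}(ii) for odd $n$ and Definition \ref{alt}(iii) for even $n$. We have obtained an alternating system, and by Proposition \ref{criterion} the algebra $A$ is not approximately amenable.
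\end{proof}

\section{Direct sums of commutative algebras}

In this section we prove Theorem \ref{main3}. In a direct sum, condition (i) of Definition \ref{alt} is obtained by using the two summands in turn. What remains is to find, without local units, functionals of bounded norm which almost annihilate the earlier elements.

Let $A$ be a commutative Banach algebra. For a finite set $S=\{x_1,\dots,x_k\}\subset A$ put
\[V_S=\Bigl\{\sum_{l=1}^kx_ly_l:y_1,\dots,y_k\in B_{A^\#}\Bigr\},\qquad V_\varnothing=\{0\}.\]
This is an absolutely convex subset of $A$, and $yV_S\subset\|y\|V_S$ for $y\in A^\#$.

\begin{definition}\label{abs}
The set $S$ is \emph{absorbing} if there are $K,R\geqslant1$ such that for all $c_1,c_2\in B_A$ some $w\in1+A$ satisfies $\|w\|\leqslant K$ and $c_iw\in RV_S+\frac12B_A$ for $i=1,2$.
\end{definition}

We show first that the remainder can be made arbitrarily small without increasing the bound on $w$, at a polynomial cost in $R$.

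\begin{lemma}\label{amplify}
Let $S$ be absorbing. There are $K_0,L\geqslant1$ with the following property. For all $m,n\in\nn$ and $c_1,\dots,c_m\in B_A$ there is $w\in1+A$ with
\[\|w\|\leqslant K_0^m,\qquad c_jw\in K_0^m\bigl(L^nV_S+2^{-n}B_A\bigr),\quad j=1,\dots,m.\]
\end{lemma}

\begin{proof}
Let $K_0=2K+1$ and $L=K+R+2KR$. For $c\in B_A$ we construct $w_n\in1+A$ with
\[\|w_n-1\|\leqslant2K,\qquad cw_n\in L^nV_S+2^{-n}B_A,\]
starting from $w_0=1$. Suppose that $cw_n=s+r$ with $s\in L^nV_S$ and $r\in2^{-n}B_A$. Definition \ref{abs}, applied to $(w_n-1)/2K$ and $2^nr$, gives $v\in1+A$ with $\|v\|\leqslant K$ and
\[(w_n-1)v=s'+r',\qquad rv=s''+r'',\]
where $s'\in2KRV_S$, $r'\in KB_A$, $s''\in RV_S$ and $r''\in2^{-n-1}B_A$. Put
\[w_{n+1}=w_nv-s'=v+r'.\]
Then $w_{n+1}\in1+A$ and $\|w_{n+1}-1\|\leqslant2K$. Moreover $cw_{n+1}=(sv+s''-cs')+r''$, and the bracket belongs to $(KL^n+R+2KR)V_S\subset L^{n+1}V_S$. This completes the induction.

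For $c_1,\dots,c_m$ take as $w$ the product of the $m$ corresponding elements $w_n$.
\end{proof}

\begin{proposition}\label{nakayama}
If a commutative Banach algebra $A$ has an approximate identity and an absorbing finite set, then it has a bounded approximate identity.
\end{proposition}

\begin{proof}
If the empty set is absorbing, Lemma \ref{pairs} applies. Let then $S=\{x_1,\dots,x_k\}$, $k\geqslant1$, be absorbing. Take $K_0,L$ from Lemma \ref{amplify}, and put $H=K_0^k$ and $\Lambda=(2H)^k$.

We claim that for every $q\in(0,1/2]$ there are a constant $C$ and elements $d_n\in1+A$ such that
\begin{equation}\label{dn}
\|d_n\|\leqslant C\Lambda^n,\qquad\|d_nx_j\|\leqslant C\Lambda^nq^n\qquad(n\in\nn,\ j=1,\dots,k).
\end{equation}
Note that $\Lambda$ does not depend on $q$.

Let $x$ be the column $(x_1,\dots,x_k)$. The norm of a column or a matrix over $A^\#$ will mean the maximum of the norms of its entries. By Lemma \ref{amplify} there is $R'$, depending on $q$, with the following property. For every $\rho>0$ and every column $r\in A^k$ with $\|r\|\leqslant\rho$ there are $v\in1+A$ and a $k\times k$ matrix $Y$ over $A^\#$ such that
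\begin{equation}\label{column}
\|v\|\leqslant H,\qquad\|Y\|\leqslant R'\rho,\qquad\|vr-Yx\|\leqslant q\rho.
\end{equation}
Fix $\rho_0>0$ so small that every scalar matrix within $2R'\rho_0$ of the identity matrix $\mathrm{Id}$ has determinant of modulus at least $1/2$. Using the approximate identity, choose $w\in1+A$ with $\|wx\|\leqslant\rho_0$, and put $W_0=w\,\mathrm{Id}$.

Given a matrix $W_n$ with $\|W_nx\|\leqslant q^n\rho_0$, take $v,Y$ as in \eqref{column} for $r=W_nx$ and $\rho=q^n\rho_0$. Put $W_{n+1}=vW_n-Y$. Then
\[\|W_{n+1}x\|\leqslant q^{n+1}\rho_0,\qquad\|W_{n+1}\|\leqslant H\|W_n\|+R'\rho_0,\qquad\chi(W_{n+1})=\chi(W_n)-\chi(Y),\]
where $\chi$ is applied to each entry. By induction, $\|W_n\|\leqslant C_1(2H)^n$ with $C_1=\|w\|+R'\rho_0$. Also
\[\|\chi(W_n)-\mathrm{Id}\|\leqslant R'\rho_0\sum_{m\geqslant0}q^m\leqslant2R'\rho_0,\]
so $|\chi(\det W_n)|\geqslant1/2$. Let $d_n=\det W_n/\chi(\det W_n)$. Since $(\det W_n)x=\operatorname{adj}(W_n)W_nx$, we have
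\[\|d_n\|\leqslant2\,k!\,C_1^k(2H)^{kn},\qquad\|d_nx\|\leqslant2\,k!\,C_1^{k-1}(2H)^{(k-1)n}q^n\rho_0.\]
This proves the claim.

Fix $l\in\nn$ with $2^l\geqslant2\Lambda$, and use \eqref{dn} for $q=(2\Lambda L^l)^{-1}$. Fix $n$ with $K_0^2C(k+1)2^{-n}\leqslant1/2$. Given $c_1,c_2\in B_A$, Lemma \ref{amplify} provides $w'\in1+A$ with $\|w'\|\leqslant K_0^2$ and $c_iw'\in K_0^2(L^{ln}V_S+2^{-ln}B_A)$. Then
\[\|c_iw'd_n\|\leqslant K_0^2\bigl(L^{ln}kC\Lambda^nq^n+2^{-ln}C\Lambda^n\bigr)\leqslant K_0^2C(k+1)2^{-n}\leqslant1/2.\]
The element $w'd_n\in1+A$ has norm at most $K_0^2C\Lambda^n$, a bound independent of $c_1,c_2$. Lemma \ref{pairs} finishes the proof.
\end{proof}

\begin{corollary}\label{step2}
Let $A$ be a commutative Banach algebra which has an approximate identity but no bounded one. For every finite $S\subset A$ and $\delta>0$ there are $c_1,c_2\in B_A$ and $f_1,f_2\in(A^\#)^*$ with $\|f_i\|\leqslant4$ such that
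\[\|f_1\cdot c_1+f_2\cdot c_2-\chi\|\leqslant\delta,\qquad\|f_i\cdot x\|\leqslant\delta\quad(x\in S,\ i=1,2).\]
\end{corollary}

\begin{proof}
We may assume that $\delta\leqslant1$. Define a seminorm $p\leqslant\|\cdot\|$ on $A^\#$ by
\[p(y)=\inf\{\|y-ts\|+\delta t/4:t\geqslant0,\ s\in V_S\}.\]
If $y\in A$ and $p(y)<1/4$, then $y\in\delta^{-1}V_S+\frac14B_A$. By Proposition \ref{nakayama} the set $S$ is not absorbing, in particular not with $K=1+1/\delta$ and $R=1/\delta$. Hence some $c_1,c_2\in B_A$ satisfy the hypothesis of Lemma \ref{separation}. Let $f_1,f_2$ be given by that lemma. For $x\in S$ and $y\in B_{A^\#}$ we have $xy\in V_S$, so $|f_i(xy)|\leqslant4p(xy)\leqslant\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $A=A_1\oplus A_2$, with the maximum norm.

$(1)\Rightarrow(2)$. By Proposition \ref{facts}(i), both summands are approximately amenable and have approximate identities. Suppose that neither has a bounded one. For $k=1,2$ let $Q_k:A^\#\to A_k^\#$ be the unital extension of the coordinate projection, and let $\chi_k$ be the character of $A_k^\#$ with kernel $A_k$. Then $Q_k$ is a contractive homomorphism and $\chi_k\circ Q_k=\chi$. Moreover $(f\circ Q_k)\cdot c=(f\cdot c)\circ Q_k$ for $c\in A_k$ and $f\in(A_k^\#)^*$.

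At step $n$ apply Corollary \ref{step2} in $A_1$ if $n$ is odd and in $A_2$ if $n$ is even. Take $\delta=\ee_{n+2}$, and let $S$ be the set of elements already chosen in that summand. After composing the functionals with $Q_1$ or $Q_2$, we obtain an alternating system in $A$. This contradicts Proposition \ref{criterion}.

$(2)\Rightarrow(1)$. This is contained in \cite{GLZ}, and we include a short argument. Let $A_1$ have an approximate identity bounded by $C$. Given finite sets $S_k\subset A_k$ and $\eta>0$, take $M_k\in A_k^\#\ptp A_k^\#$ as in Proposition \ref{facts}(ii). For $u\in CB_{A_1}$ and $w=1-u$ define, in the commutative algebra $A^\#\ptp A^\#$,
\[M=\bigl(u\otimes(3u-2u^2)\bigr)M_1+\bigl(w\otimes(1+2u)w\bigr)M_2.\]
Then $\pi(M)=1$. Let $C'$ denote a constant depending only on $C$. For $a\in S_2$ we have $au=0$, so $\|aM-Ma\|\leqslant C'\eta$. For $a\in S_1$ we have $\|aM-Ma\|\leqslant C'(\eta+\|aw\|\|M_2\|)$, and $u$ can be chosen to make $\|aw\|\|M_2\|\leqslant\eta$ on $S_1$. Proposition \ref{facts}(ii) now applies to $A$.
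\end{proof}

\section{Sequence algebras and function algebras - applications}

We conclude with the proof of Theorem \ref{main1} and some consequences of Theorem \ref{main2}.

\begin{proof}[Proof of Theorem \ref{main1}]
The indicator function of the support of $x\in c_{00}(\Gamma)$ is a central local unit for $x$. Hence $(1)\Rightarrow(2)$ follows from Theorem \ref{main2}. The implication $(3)\Rightarrow(1)$ is clear.

The implication $(2)\Rightarrow(3)$ goes back to \cite{DLZ}. By density, $A$ has a bounded approximate identity contained in $c_{00}(\Gamma)$. Let $(e_\gamma)_{\gamma\in\Gamma}$ be the unit vectors. For a member $u$ of this approximate identity put
\[M_u=(1-u)\otimes(1-u)+\sum_{\gamma\in\Gamma}\bigl(2u(\gamma)-u(\gamma)^2\bigr)e_\gamma\otimes e_\gamma.\]
Then $\pi(M_u)=1$. Since $a(e_\gamma\otimes e_\gamma)=(e_\gamma\otimes e_\gamma)a$, we have
\[\|aM_u-M_ua\|\leqslant2\|1-u\|\|a-au\|\qquad(a\in A).\]
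Proposition \ref{facts}(iii) gives (3).
\end{proof}

The question whether reflexive approximately amenable algebras must be finite-dimensional is recorded in \cite{CG}, where it is answered for commutative algebras that are boundedly approximately amenable. For sequence algebras the boundedness assumption can now be dropped.

\begin{corollary}
Let $A$ be a reflexive, approximately amenable Banach sequence algebra on $\Gamma$ in which $c_{00}(\Gamma)$ is dense. Then $\Gamma$ is finite.
\end{corollary}

\begin{proof}
A weak cluster point of a bounded approximate identity is an identity of $A$, so the constant function $1$ belongs to $A$. The point evaluations are characters, hence contractive, and so $A\subset c_0(\Gamma)$ by density. Thus $\Gamma$ is finite.
\end{proof}

The next statement concerns algebras of diagonal operators, with no assumption on the norms of the basis projections.

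\begin{corollary}
Let $(x_n,x_n^*)_{n\in\nn}$ be a biorthogonal system in a Banach space $X$, with the span of $(x_n)_n$ dense in $X$. Let $A\subset\mathcal{L}(X)$ be the closed span of the projections $P_n=x_n^*(\cdot)x_n$. Then $A$ is approximately amenable if and only if the identity of $X$ is the strong limit of a bounded net in $\operatorname{span}\{P_n:n\in\nn\}$. In particular, if $X$ fails the bounded approximation property, then $A$ is not approximately amenable.
\end{corollary}

\begin{proof}
The map $T\mapsto(x_n^*(Tx_n))_n$ identifies $A$ with a Banach sequence algebra in which $c_{00}$ is dense. A bounded net $(u_\alpha)$ in $A$ is an approximate identity if and only if $u_\alpha x_n\to x_n$ for all $n$, that is, if and only if it tends strongly to the identity. Now apply Theorem \ref{main1}.
\end{proof}

Recall that a Banach function algebra is \emph{Tauberian} if the functions with compact support in the character space are dense in it.

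\begin{corollary}
Every approximately amenable, regular, Tauberian Banach function algebra has a bounded approximate identity. In particular, if $G$ is a locally compact group, $1<p<\infty$, and the Fig\`a-Talamanca--Herz algebra $A_p(G)$ is approximately amenable, then $G$ is amenable.
\end{corollary}

\begin{proof}
In a regular Banach function algebra, for each compact subset of the character space there is a function equal to $1$ on it. So every compactly supported function has a local unit, and Theorem \ref{main2} applies. The algebra $A_p(G)$ is regular and Tauberian, and it has a bounded approximate identity only if $G$ is amenable \cite{H}.
\end{proof}

\end{document}
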